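\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\n}{\nabla}
\newcommand{\pa}{\partial}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{A short proof that conformally flat submanifolds\\ with flat normal
bundle are holonomic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dajczer, Onti and Vlachos showed that a proper conformally flat submanifold
of dimension at least four with flat normal bundle has local principal
coordinates, and that at most one of its principal normals is multiple.
We derive both assertions in a few lines from a single orthogonality
relation among the principal normals. We also characterize holonomicity in
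terms of the Ricci tensor, which extends their theorem to dimension three.
\end{abstract}

Away from its umbilics, a surface in $\R^3$ can be locally parametrized by
lines of curvature. In higher dimension such coordinates are exceptional, even
for hypersurfaces, and one looks for conditions on the induced metric that
produce them. This note is concerned with one such condition, namely,
\emph{conformal flatness}: the metric is locally a positive multiple of a
flat one.

Let $f\colon M^n\to\R^N$ be an isometric immersion with flat normal bundle
and second fundamental form $\alpha$. Its shape operators commute, so each
tangent space is an orthogonal sum $E_1\oplus\cdots\oplus E_k$ of nonzero
subspaces such that
\begin{equation}\label{sff}
\alpha(X,Y)=\<X,Y\>\eta_i\quad\text{for all }X\in E_i\text{ and }Y\in TM,
\end{equation}
where $\eta_1,\dots,\eta_k$ are pairwise distinct normal vectors. These are the
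\emph{principal normals} of $f$, and $m_i=\dim E_i$ is the \emph{multiplicity}
of $\eta_i$. The immersion is \emph{proper} if $k$ does not depend on the point.
It is \emph{locally holonomic} if around every point there are
\emph{principal coordinates}, that is, orthogonal coordinates in which $\alpha$
is diagonal.

The first results of this kind concern submanifolds of constant sectional
curvature and go back to Cartan \cite{ca}. The Einstein case was settled by
Dajczer, Onti and Vlachos \cite{ein}. Donaldson and Terng \cite{nt} found
principal coordinates on conformally flat $n$-dimensional submanifolds of
$\mathbb{S}^{2n-2}$ with flat normal bundle and $n$ distinct principal normals.
The following general statement is the main result of \cite{dov}, and our
purpose is to give it a simpler proof.

\begin{theorem}[Dajczer, Onti and Vlachos]\label{one}
Let $M^n$, $n\geq 4$, be conformally flat, and let $f\colon M^n\to\R^N$ be a
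proper isometric immersion with flat normal bundle. Then $f$ is locally
holonomic, and at most one of its principal normals has multiplicity greater
than one.
\end{theorem}

The theorem has been applied in \cite{at} and \cite{on}, but we know of no proof
other than the original one. That proof expresses the Schouten tensor through
the principal normals, the mean curvature vector and the scalar curvature.
It obtains quadratic relations whose form depends on the multiplicities, and
then excludes three collinear principal normals by examining four cases.

The proof given here needs neither those computations nor any division into
cases. If the principal normals are listed \emph{with repetitions} as
$v_1,\dots,v_n$, then $v_a-v_b$ is orthogonal to $v_c-v_d$ for any four distinct
indices. Each half of the theorem follows because this relation makes a certain
vector orthogonal to itself.

The relation is Kulkarni's identity for sectional curvatures \cite{ku}, read
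through the Gauss equation, and it is not new. Special cases of it are used in
\cite[Sections 3 and 4]{dov} to draw further conclusions once Theorem
\ref{one} is available. Its counterpart in the light-cone is the orthogonality
of the principal normals of a flat lift, by means of which the multiplicities
are restricted in \cite{nt}. Our contribution is the observation that, together
with the symmetry in the Codazzi equation, it gives the whole theorem directly.
The final passage from integrable distributions to coordinates is standard and
is only quoted in \cite{dov}; we include its proof.

A variant of the argument identifies the exact obstruction to holonomicity.
The next result is not used in the proof of Theorem \ref{one}.

\begin{theorem}\label{two}
A proper isometric immersion $f\colon M^n\to\R^N$, $n\geq 3$, with flat normal
bundle is locally holonomic if and only if
$$
(\n_X\Ric)(Y,Z)=(\n_Y\Ric)(X,Z)
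$$
whenever $X,Y,Z$ lie in three different subspaces $E_i$. In particular, $f$ is
locally holonomic if the Schouten tensor of $M^n$ is a Codazzi tensor.
\end{theorem}

The last condition holds for Einstein manifolds and for conformally flat
manifolds of dimension $n\geq 3$. Hence Theorem \ref{two} contains the Euclidean
case of the main result of \cite{ein}, and shows that Theorem \ref{one} is also
true for $n=3$, where the assertion on multiplicities is trivial.

\section{Preliminaries}

In this section $f\colon M^n\to\R^N$ is any proper isometric immersion with flat
normal bundle. Then, locally, the $\eta_i$ are smooth normal vector fields and
the $E_i$ are smooth distributions; see \cite{re}.

The Codazzi equation says that the tensor
$$
C(X,Y,Z)=\n^\perp_X\big(\alpha(Y,Z)\big)-\alpha(\n_XY,Z)-\alpha(Y,\n_XZ)
$$
is symmetric in its three arguments. For sections $Y$ of $E_i$ and $Z$ of $E_j$,
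where $i=j$ is allowed, substituting \eqref{sff} gives
\begin{equation}\label{cod}
C(X,Y,Z)=\<Y,Z\>\n^\perp_X\eta_i+\<\n_XY,Z\>(\eta_i-\eta_j).
\end{equation}

The following is a form of the standard criterion for holonomicity;
cf.\ \cite{dt}.

\begin{proposition}\label{crit}
If $C(X,Y,Z)=0$ whenever $X,Y,Z$ lie in three different subspaces $E_i$, then
$f$ is locally holonomic.
\end{proposition}

\begin{proof}
For sections $X,Y$ of $E_i$ and $Z$ of $E_j$, $j\neq i$, the equality
$C(X,Y,Z)=C(Z,X,Y)$ reads
$\<\n_XY,Z\>(\eta_i-\eta_j)=\<X,Y\>\n^\perp_Z\eta_i$.
Hence there is a smooth section $\delta_i$ of $E_i^\perp$ such that
\begin{equation}\label{umb}
\<\n_XY,Z\>=\<X,Y\>\<\delta_i,Z\>\quad\text{for }X,Y\in E_i,\ Z\in E_i^\perp.
\end{equation}
Thus $E_i$ is integrable and, by \eqref{sff}, its leaves are umbilical in
$\R^N$. For sections $X,Y,Z$ of three different $E_i$, the hypothesis and
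\eqref{cod} give $\<\n_XY,Z\>=0=\<\n_YX,Z\>$, and so $[X,Y]\perp Z$. It follows
that every $E_i^\perp$ is integrable as well.

Fix $x\in M^n$. By the Frobenius theorem, near $x$ there are submersions $u^i$
into $\R^{m_i}$ with $u^i(x)=0$ and $\ker du^i=E_i^\perp$. Together they form
a chart $(u^1,\dots,u^k)$ in which the coordinate vector fields of the $i$-th
block span $E_i$. The slice $\Sigma_i=\{u^j=0\text{ for all }j\neq i\}$ is a leaf
of $E_i$. Near $x$ it is therefore a curve, or a piece of an affine subspace or
of a round sphere, and so it has orthogonal coordinates. Composing $u^i$ with a
local diffeomorphism of $\R^{m_i}$ fixing $0$, we may assume that $u^i$ restricts
to such coordinates on $\Sigma_i$. Shrink the chart to a cube centered at $0$.

Let $\pa_a,\pa_b$ be distinct coordinate vector fields in $E_i$, and let $\pa_c$
be one in $E_i^\perp$. By \eqref{umb},
$$
\pa_c\<\pa_a,\pa_b\>=\<\n_{\pa_a}\pa_c,\pa_b\>+\<\pa_a,\n_{\pa_b}\pa_c\>
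=-2\<\delta_i,\pa_c\>\<\pa_a,\pa_b\>.
$$
So $\<\pa_a,\pa_b\>$ vanishes on $\Sigma_i$ and solves a homogeneous linear ODE
along the coordinate lines of all the other blocks. Hence it vanishes on the
cube. The chart is thus orthogonal, and it diagonalizes $\alpha$ by \eqref{sff}.
\end{proof}

\section{Proof of Theorem \ref{one}}

We work at one point of $M^n$. Choose an orthonormal tangent basis
$X_1,\dots,X_n$ made of bases of the $E_i$, and set $v_a=\alpha(X_a,X_a)$.
Each principal normal occurs in the list $v_1,\dots,v_n$ as many times as its
multiplicity.

\begin{lemma}\label{orth}
For any four distinct indices $a,b,c,d$ we have
\begin{equation}\label{key}
\<v_a-v_b,\,v_c-v_d\>=0.
\end{equation}
\end{lemma}

\begin{proof}
The Weyl tensor of a conformally flat manifold vanishes. Thus the sectional
curvature of the plane spanned by $X_a$ and $X_c$ is $\ell_a+\ell_c$, where
$\ell_a=L(X_a,X_a)$ and $L$ is the Schouten tensor. By the Gauss equation,
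$\<v_a,v_c\>=\ell_a+\ell_c$ whenever $a\neq c$. On expanding the left-hand side
of \eqref{key}, all terms cancel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
If two different principal normals were multiple, there would be four distinct
indices with $v_a=v_c\neq v_b=v_d$. Then \eqref{key} would give
$\|v_a-v_b\|^2=0$, which is impossible.

Now let $X_a,X_b,X_c$ lie in three different $E_i$, and put
$\xi=C(X_a,X_b,X_c)$. By \eqref{cod} and the symmetry of $C$, the vector $\xi$
is a multiple of each of
$$
v_a-v_b,\qquad v_a-v_c,\qquad v_b-v_c.
$$
Since $n\geq 4$, there is a fourth index $d$. By \eqref{key}, the first of these
three vectors is orthogonal to $v_c-v_d$ and the second to $v_b-v_d$. Hence
$\xi$ is orthogonal to both $v_c-v_d$ and $v_b-v_d$, and therefore to
$v_b-v_c$. Being also a multiple of $v_b-v_c$, it is zero. As $C$ is trilinear,
Proposition \ref{crit} applies.
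\end{proof}

\begin{remark}
The vector $v_d$ may well coincide with one of $v_a,v_b,v_c$. This is why a
multiple principal normal needs no separate treatment.
\end{remark}

\begin{remark}
A conformal change of the ambient metric preserves the normal curvature tensor
and translates all principal normals at a point by the same vector. It thus
preserves the $E_i$ and the principal coordinates. Therefore, as noted in
\cite{dov}, Theorem \ref{one} holds with any conformally flat manifold in place
of $\R^N$.
\end{remark}

\section{Proof of Theorem \ref{two}}

We use the expression for the Ricci tensor on which \cite{ein} is based. The
idea of comparing the Codazzi equations of $\alpha$ and of the Schouten tensor
is familiar from the study of conformally flat hypersurfaces of dimension
three; see, for instance, \cite{ct}.

\begin{proof}[Proof of Theorem \ref{two}]
Let $H$ be the mean curvature vector. By \eqref{sff} and the Gauss equation,
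$\Ric(X,Y)=\rho_i\<X,Y\>$ for $X\in E_i$ and $Y\in TM$, where
$\rho_i=\<\eta_i,nH-\eta_i\>$. Take sections $X,Y,Z$ of $E_i,E_j,E_r$,
respectively, with $i,j,r$ distinct, and put $\xi=C(X,Y,Z)$. Since
$\rho_j-\rho_r=\<\eta_j-\eta_r,nH-\eta_j-\eta_r\>$, formula \eqref{cod} yields
$$
(\n_X\Ric)(Y,Z)=\<\n_XY,Z\>(\rho_j-\rho_r)=\<\xi,nH-\eta_j-\eta_r\>.
$$
Interchanging $X$ and $Y$ leaves $\xi$ unchanged, and so
$$
(\n_X\Ric)(Y,Z)-(\n_Y\Ric)(X,Z)=\<\xi,\eta_i-\eta_j\>.
$$
But $\xi=C(Z,X,Y)$ is a multiple of $\eta_i-\eta_j$. Hence the condition in the
statement is equivalent to the hypothesis of Proposition \ref{crit}, and it
implies that $f$ is locally holonomic.

Conversely, each coordinate vector field of a connected principal chart is a
common eigenvector of the shape operators, and hence a section of some $E_i$.
Since the chart is orthogonal, $\<\n_{\pa_a}\pa_b,\pa_c\>=0$ for distinct
$a,b,c$. By \eqref{cod}, the hypothesis of Proposition \ref{crit} holds.

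Finally, $(n-2)L$ differs from $\Ric$ by a function times the metric. Thus
$(n-2)(\n_XL)(Y,Z)=(\n_X\Ric)(Y,Z)$ whenever $Y\perp Z$, and the last assertion
follows.
\end{proof}

\end{document}
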